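\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Stein factors for symmetric variance-gamma approximation via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmetric variance-gamma (SVG) approximation in the Wasserstein and Kolmogorov metrics rests on nine bounds, due to Gaunt, for the solution of the SVG Stein equation. Their proof draws on several papers about integrals of modified Bessel functions. We give a short, self-contained proof from a maximum principle. The solution is compared with one explicit barrier, and its derivatives are controlled by comparing supersolutions with exponential functions. No inequality for Bessel functions is needed. All nine bounds are obtained for all parameter values, each with a smaller constant.
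\end{abstract}

\noindent{\bf AMS 2010 Subject Classification:} Primary 60F05; 62E17

\section{Introduction}

\subsection{Overview of Stein factors for variance-gamma approximation}

Fix $r>0$, $\sigma>0$ and $\mu\in\mathbb{R}$, and put $\nu=\frac{r-1}{2}$. A random variable $Z$ follows the symmetric variance-gamma law $\mathrm{SVG}(r,\sigma,\mu)$ if its density is
\begin{equation}\label{pdf}
p(x)=\frac{1}{\sigma\sqrt{\pi}\,\Gamma(\frac r2)}\bigg(\frac{|x-\mu|}{2\sigma}\bigg)^{\nu}K_\nu\bigg(\frac{|x-\mu|}{\sigma}\bigg).
\end{equation}
Here and below, $I_\nu$ and $K_\nu$ are the modified Bessel functions (see Appendix \ref{app}). The case $r=2$ is the Laplace law, and $r=1$, $\mu=0$ gives the product of two independent centred normal variables.

Stein's method \cite{stein} was adapted to these laws by Gaunt \cite{g14}, through the Stein equation
\begin{equation}\label{steineq}
\sigma^2(x-\mu)f''(x)+\sigma^2rf'(x)-(x-\mu)f(x)=\tilde h(x),
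\end{equation}
in which $\tilde h=h-\mathbb{E}h(Z)$. For $\sigma=1$ and $\mu=0$, \emph{the solution} of (\ref{steineq}) means the function
\begin{equation}\label{soln}
f(x)=-\frac{K_\nu(|x|)}{|x|^\nu}\int_0^x|t|^\nu I_\nu(|t|)\tilde h(t)\dd t-\frac{I_\nu(|x|)}{|x|^\nu}\int_x^\infty|t|^\nu K_\nu(|t|)\tilde h(t)\dd t.
\end{equation}
In general it is
\begin{equation}\label{scale}
f(x)=\sigma^{-1}F\big((x-\mu)/\sigma\big),
\end{equation}
where $F$ is given by (\ref{soln}) for the test function $y\mapsto h(\mu+\sigma y)$. Kolmogorov error bounds call for estimates of $f$ and its derivatives in terms of $\|\tilde h\|$, and Wasserstein bounds call for estimates in terms of $\|h'\|$. Such estimates are known as Stein factors.

The main result of Gaunt \cite[Theorem 3.1]{g20} supplies nine of them; they are listed in Table \ref{tab}. The proof estimates the two integrals in (\ref{soln}) separately. It uses eight uniform inequalities for expressions involving integrals of Bessel functions, developed in \cite{gi1,gi2,gi3}, and two earlier Stein factors from \cite{g14}. It also uses the iterative technique of D\"obler, Gaunt and Vollmer \cite{dgv}, together with a check that the new test function produced by that technique is centred.

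The extension to asymmetric variance-gamma laws in \cite{g22} takes the same route. For the Laplace law, \cite{g21} avoids Bessel functions by working with a different Stein equation, which has constant coefficients. The recent general calculus of Rapin and Swan \cite{rs} treats first order equations, and mentions the variance-gamma equation as a possible extension. We know of no earlier proof of \cite[Theorem 3.1]{g20} that avoids the Bessel integral inequalities.

\subsection{Summary of results and outline}

We estimate $f$ from the differential equation, one half-line at a time. On $(0,\infty)$ the operator
\[
L_ru(x)=xu''(x)+ru'(x)-xu(x)
\]
obeys a maximum principle: a bounded function $U$ with $L_rU\leq0$, suitably regular at the origin, is nonnegative. Comparing $U$ with two exponentials shows that it also satisfies a pointwise gradient estimate. There is an explicit function $\phi$ with $L_r\phi=-1$. If $|L_ru|\leq1$, then both facts apply to $U=\phi\pm u$, and all the weighted bounds reduce to the inequality $s\e^{-s}\leq1/\e$. Formula (\ref{soln}) is needed only for qualitative information, such as boundedness and continuity.

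Several ingredients are borrowed. Maximum principles, barriers, and derivative estimates obtained by touching with a comparison function are classical; see \cite{pw}. The quadratic equation in Lemma \ref{grad} is the one behind the bounds of Amos \cite{amos} and Segura \cite{segura} for ratios of Bessel functions, and our lemma is a version of those bounds for supersolutions. The function $\phi$ is a multiple of $x^{-\nu}\mathbf{M}_\nu(x)$, where $\mathbf{M}_\nu$ is a modified Struve function \cite[(11.5.4)]{nist}. For Lipschitz $h$ we follow \cite{g20} in first bounding $f$ and then differentiating the equation, as in \cite{dgv}. These references are given as credit; the only results we import are the textbook formulas in Appendix \ref{app}.

Section \ref{sec2} contains the half-line estimates. Section \ref{sec3} deduces Theorem \ref{main}, which contains \cite[Theorem 3.1]{g20} with smaller constants. The qualitative properties of (\ref{soln}) are verified in Section \ref{sec4}.

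\section{The Stein operator on the half-line}\label{sec2}

\begin{definition}
Let $\mathcal{D}_r$ be the vector space of continuously differentiable functions $u:(0,\infty)\to\mathbb{R}$ such that $u'$ is locally absolutely continuous and $x^ru'(x)\to0$ as $x\downarrow0$.
\end{definition}

Relations involving $u''$ are understood almost everywhere. We shall use the operator in the form
\begin{equation}\label{div}
(x^ru')'=x^ru+x^{r-1}L_ru.
\end{equation}

\begin{lemma}[Maximum principle]\label{mp}
Let $0\leq a<b\leq\infty$, and let $U\in\mathcal{D}_r$ be bounded on $(a,b)$ with $L_rU\leq0$ there. Assume that $U(a)\geq0$ if $a>0$, and that $U(b)\geq0$ if $b<\infty$. Then $U\geq0$ on $(a,b)$.
\end{lemma}

\begin{proof}
Otherwise, let $(\alpha,\beta)$ be a component of $\{x\in(a,b):U(x)<0\}$. Then $U(\alpha)=0$ unless $\alpha=0$, and $U(\beta)=0$ unless $\beta=\infty$. Whether or not $\alpha=0$, the limit of $x^rU'$ at $\alpha$ is at most zero. By (\ref{div}), $(x^rU')'\leq x^rU<0$ on $(\alpha,\beta)$, so $U'<0$ on this interval. Being negative and decreasing, $U$ cannot vanish at $\beta$. Hence $\beta=\infty$, and for some $\delta>0$ we have $(x^rU')'\leq-\delta x^r$ for all large $x$. Integration gives $U'(x)\to-\infty$, which is impossible for bounded $U$.
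\end{proof}

\begin{lemma}[Gradient estimate]\label{grad}
Let $U\in\mathcal{D}_r$ be bounded, with $L_rU\leq0$ on $(0,\infty)$. Then, for all $x>0$,
\begin{equation}\label{three}
U\geq0,\qquad xU-rU'\geq0,\qquad 2x|U'|\leq2xU-rU'.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{mp} gives $U\geq0$. Fix $z>0$, and let $\lambda_-<0<\lambda_+$ be the roots of $z\lambda^2+r\lambda-z=0$. The functions $y_\pm(x)=\e^{\lambda_\pm(x-z)}$ lie in $\mathcal{D}_r$ and satisfy
\[
L_ry_\pm=r\lambda_\pm(1-x/z)\,y_\pm.
\]
Thus $L_ry_+\geq0$ on $(0,z)$ and $L_ry_-\geq0$ on $(z,\infty)$, and each function is bounded on its interval. By Lemma \ref{mp},
\[
U-U(z)y_+\geq0\ \text{ on }(0,z),\qquad U-U(z)y_-\geq0\ \text{ on }(z,\infty).
\]
Both differences vanish at $z$. Taking one-sided derivatives there, we find that
\[
\lambda_-U(z)\leq U'(z)\leq\lambda_+U(z).
\]
If $U(z)=0$, then $U'(z)=0$ and (\ref{three}) holds at $z$. If not, $\rho=U'(z)/U(z)$ lies between the roots, so $z\rho^2\leq z-r\rho$. Consequently
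\[
z-r\rho\geq0\qquad\text{and}\qquad2z|\rho|\leq z+z\rho^2\leq2z-r\rho.
\]
Multiplying by $U(z)$ gives (\ref{three}) at $z$.
\end{proof}

Our barrier, and the two constants that it produces, are
\begin{equation}\label{phi}
\phi(x)=\int_0^1\e^{-xt}(1-t^2)^{\frac r2-1}\dd t,\qquad b_r=\frac{\sqrt{\pi}\,\Gamma(\frac r2)}{2\Gamma(\frac{r+1}{2})},\qquad c_r=1+\frac{1}{\e r}.
\end{equation}
On $[0,\infty)$ the function $\phi$ is smooth, positive and decreasing, so it belongs to $\mathcal{D}_r$. The beta integral gives $\phi(0)=b_r$. Differentiating under the integral sign,
\begin{equation}\label{Lphi}
L_r\phi(x)=\int_0^1\frac{\partial}{\partial t}\Big[\e^{-xt}(1-t^2)^{\frac r2}\Big]\dd t=-1.
\end{equation}
Since $s\e^{-s}\leq1/\e$ and $\int_0^1t(1-t^2)^{r/2-1}\dd t=1/r$, it follows that
\begin{equation}\label{key}
x\phi-r\phi'=1+x\phi''=1+\int_0^1xt\e^{-xt}\cdot t(1-t^2)^{\frac r2-1}\dd t\leq c_r.
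\end{equation}

\begin{proposition}\label{half}
Let $u\in\mathcal{D}_r$ be bounded, with $|L_ru|\leq1$. Then, on $(0,\infty)$,
\[
|u|\leq b_r,\qquad|u'|\leq\frac2r,\qquad|xu|\leq c_r,\qquad|xu'|\leq c_r,\qquad|xu''|\leq1+c_r.
\]
\end{proposition}

\begin{proof}
By (\ref{Lphi}), Lemma \ref{grad} applies to both of $U_\pm=\phi\pm u$. The three inequalities in (\ref{three}) give, in turn,
\begin{gather*}
|u|\leq\phi,\qquad|xu-ru'|\leq x\phi-r\phi',\\
2x|u'|\leq x|U_+'|+x|U_-'|\leq2x\phi-r\phi'.
\end{gather*}
In particular $|u|\leq b_r$. As $\phi'\leq0$, inequality (\ref{key}) shows that $|xu|$, $|xu-ru'|$ and $|xu'|$ are all at most $c_r$. The bound for $xu''=L_ru+(xu-ru')$ follows. Lastly, applying (\ref{div}) to $u$ and to $\phi$,
\[
|(x^ru')'|\leq x^r\phi+x^{r-1}=(x^r\phi')'+2x^{r-1}.
\]
Integrating from $0$ gives $|u'|\leq\phi'+2/r\leq2/r$.
\end{proof}

\section{Bounds for the solution of the Stein equation}\label{sec3}

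To apply these estimates we need to know that (\ref{soln}) has the required regularity. The next lemma involves no constants. Its proof, in Section \ref{sec4}, is a direct check from the limiting forms of $I_\nu$ and $K_\nu$.

\begin{lemma}\label{qual}
Let $h$ be measurable with $|h(x)|\leq C(1+|x|)$ for some $C$. Then the function (\ref{soln}) extends continuously to $x=0$. The functions $u_\pm(x)=f(\pm x)$, $x>0$, belong to $\mathcal{D}_r$, are bounded, have bounded first derivatives, and satisfy $L_ru_\pm(x)=\pm\tilde h(\pm x)$.
\end{lemma}

We write $\|\cdot\|$ for the essential supremum norm, since the derivatives of $f$ need not exist everywhere. On passing to difference quotients, each bound below also holds at every point where the derivative in question exists.

\begin{theorem}\label{main}
Let $r>0$, $\sigma>0$ and $\mu\in\mathbb{R}$, let $f$ be the solution of (\ref{steineq}), and let $b_r$ and $c_r$ be as in (\ref{phi}). If $h$ is bounded and measurable, then
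\begin{gather}
\|f\|\leq\frac{b_r}{\sigma}\|\tilde h\|,\qquad\|f'\|\leq\frac{2}{\sigma^2r}\|\tilde h\|,\label{b0}\\
\|(x-\mu)f(x)\|\leq c_r\|\tilde h\|,\qquad\|(x-\mu)f'(x)\|\leq\frac{c_r}{\sigma}\|\tilde h\|,\label{b1}\\
\|(x-\mu)f''(x)\|\leq\frac{1+c_r}{\sigma^2}\|\tilde h\|.\label{b2}
\end{gather}
If $h$ is Lipschitz, bounded or not, then
\begin{gather}
\|f\|\leq2\|h'\|,\label{l0}\\
\|f'\|\leq\frac{3b_{r+1}}{\sigma}\|h'\|,\qquad\|f''\|\leq\frac{6}{\sigma^2(r+1)}\|h'\|,\label{l1}\\
\|(x-\mu)f'(x)\|\leq3c_{r+1}\|h'\|,\qquad\|(x-\mu)f''(x)\|\leq\frac{3c_{r+1}}{\sigma}\|h'\|,\label{l2}\\
\|(x-\mu)f^{(3)}(x)\|\leq\frac{3(1+c_{r+1})}{\sigma^2}\|h'\|.\label{l3}
\end{gather}
\end{theorem}

\begin{proof}
In (\ref{scale}) we have $\|(x-\mu)^jf^{(k)}(x)\|=\sigma^{j-k-1}\|y^jF^{(k)}(y)\|$. The change of test function preserves $\|\tilde h\|$ and multiplies $\|h'\|$ by $\sigma$. We may therefore take $\sigma=1$ and $\mu=0$. Let $u_\pm$ be as in Lemma \ref{qual}.

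For bounded $h$, we may assume by linearity that $\|\tilde h\|\leq1$. Then (\ref{b0})--(\ref{b2}) are Proposition \ref{half} applied to $u_+$ and $u_-$.

Now let $h$ be Lipschitz with $\|h'\|\leq1$. Put $m=\tilde h(0)$ and $v_\pm=u_\pm\pm m\phi$. By (\ref{Lphi}),
\[
|L_rv_\pm(x)|=|h(\pm x)-h(0)|\leq x=-L_r1.
\]
Lemma \ref{mp}, applied to $1-v_\pm$ and $1+v_\pm$, gives $|v_\pm|\leq1$. Because $f$ is continuous at the origin, $2m\phi(0)=v_+(0+)-v_-(0+)$, so $|m|\phi(0)\leq1$. Hence $|u_\pm|\leq1+|m|\phi\leq2$, which is (\ref{l0}).

Finally, let $u$ be either of $u_\pm$, and let $g(x)=\pm\tilde h(\pm x)$ accordingly. The right-hand side of $xu''=g-ru'+xu$ is locally absolutely continuous on $(0,\infty)$ and bounded near $0$. Thus the bounded function $u'$ belongs to $\mathcal{D}_{r+1}$. Differentiating $L_ru=g$ gives
\[
L_{r+1}u'=g'+u,\qquad\text{so}\qquad|L_{r+1}u'|\leq3.
\]
Proposition \ref{half}, with parameter $r+1$ and function $u'/3$, yields the five bounds in (\ref{l1})--(\ref{l3}).
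\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{llll}
\hline
Quantity & Multiple of & \cite[Theorem 3.1]{g20} & Theorem \ref{main}\\
\hline
$\|xf(x)\|$ & $\|\tilde h\|$ & $\frac32+\frac1{2r}$ & $1+\frac1{\e r}$\\
$\|xf'(x)\|$ & $\|\tilde h\|$ & $1+\frac1{2r}$ & $1+\frac1{\e r}$\\
$\|xf''(x)\|$ & $\|\tilde h\|$ & $\frac92+\frac1{2r}$ & $2+\frac1{\e r}$\\
$\|f\|$ & $\|h'\|$ & $\frac72$ & $2$\\
$\|f'\|$ & $\|h'\|$ & $\frac92\big(\frac1{r+1}+\sqrt{\pi}\,b_{r+1}\big)$ & $3b_{r+1}$\\
$\|f''\|$ & $\|h'\|$ & $\frac9{r+1}$ & $\frac6{r+1}$\\
$\|xf'(x)\|$ & $\|h'\|$ & $\frac92\big(\frac32+\frac1{2(r+1)}\big)$ & $3\big(1+\frac1{\e(r+1)}\big)$\\
$\|xf''(x)\|$ & $\|h'\|$ & $\frac92\big(1+\frac1{2(r+1)}\big)$ & $3\big(1+\frac1{\e(r+1)}\big)$\\
$\|xf^{(3)}(x)\|$ & $\|h'\|$ & $\frac92\big(\frac92+\frac1{2(r+1)}\big)$ & $3\big(2+\frac1{\e(r+1)}\big)$\\
\hline
\end{tabular}
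\caption{The nine Stein factors for $\sigma=1$, $\mu=0$. The powers of $\sigma$ are the same in the two theorems.}\label{tab}
\end{table}

\begin{remark}
(i) Since $\e>2$, every constant in the last column of Table \ref{tab} is smaller than its neighbour, for all $r>0$. Thus Theorem \ref{main} implies the whole of \cite[Theorem 3.1]{g20}. The bounds (\ref{b0}) also imply the two Stein factors that \cite{g20} takes from \cite{g14}, whose constants are $\sigma^{-1}(\frac1r+\sqrt{\pi}\,b_r)$ and $2/(\sigma^2r)$.

(ii) For Lipschitz $h$ (with $\sigma=1$, $\mu=0$), integrating (\ref{div}) from $0$ shows that $f'(0+)=f'(0-)=\tilde h(0)/r$. The bound for $\|f''\|$ is therefore a Lipschitz bound for $f'$ on the whole line.

(iii) The barrier is itself a solution. Take $\sigma=1$, $\mu=0$ and $h(x)=\mathrm{sgn}(x)$. Then $L_r(u_\pm+\phi)=0$, so $f(x)=-\phi(|x|)$ by Lemma \ref{mp}. Hence the constant $b_r$ in (\ref{b0}) is attained. As $r\downarrow0$, the measure $r(1-t^2)^{r/2-1}\dd t$ on $[0,1]$ converges weakly to the unit mass at $1$, so $r|f^{(k)}(1)|\to1/\e$ for $k=0,1,2$. The coefficient $1/\e$ of $r^{-1}$ therefore cannot be lowered in any of the three bounds in (\ref{b1}) and (\ref{b2}). We do not claim that the constants for Lipschitz $h$ are optimal.
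\end{remark}

\section{Further proofs}\label{sec4}

\begin{proof}[Proof of Lemma \ref{qual}]
For $x>0$, set $g_\pm(x)=\pm\tilde h(\pm x)$ and
\[
A_\pm(x)=\int_0^xt^\nu I_\nu(t)g_\pm(t)\dd t,\qquad B_\pm(x)=\int_x^\infty t^\nu K_\nu(t)g_\pm(t)\dd t.
\]
By (\ref{pdf}), $|t|^\nu K_\nu(|t|)\tilde h(t)$ is integrable over $\mathbb{R}$ with integral zero. Hence $B_+(0)$ and $B_-(0)$ are finite and equal, and (\ref{soln}) reads, with the subscript $\pm$ suppressed,
\begin{equation}\label{u0}
u=-x^{-\nu}K_\nu A-x^{-\nu}I_\nu B.
\end{equation}
When we differentiate, the terms containing $g$ cancel, and (\ref{der}) gives
\begin{equation}\label{u1}
u'=x^{-\nu}K_{\nu+1}A-x^{-\nu}I_{\nu+1}B.
\end{equation}
This function is locally absolutely continuous. Differentiating again and using (\ref{hom}) and (\ref{wron}), we obtain $L_ru=x(K_{\nu+1}I_\nu+I_{\nu+1}K_\nu)g=g$.

As $x\to\infty$, (\ref{inf}) and $g(x)=O(x)$ give $A=O(x^{\nu+1/2}\e^{x})$ and $B=O(x^{\nu+1/2}\e^{-x})$. By (\ref{inf}) again, all four terms in (\ref{u0}) and (\ref{u1}) are $O(1)$.

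As $x\downarrow0$, (\ref{zero}) gives $A=O(x^{2\nu+1})$. The first term of (\ref{u0}) is thus $O(x^{\nu+1}K_\nu(x))$, which tends to zero because $\nu+1>|\nu|$. The second term tends to $-B(0)/(2^\nu\Gamma(\nu+1))$, which is the same for both signs. So $f$ extends continuously to $0$. The two terms of (\ref{u1}) are $O(x^{\nu+1}K_{\nu+1}(x))=O(1)$ and $O(x)$. Therefore $u$ and $u'$ are bounded on $(0,\infty)$, and in particular $x^ru'(x)\to0$ as $x\downarrow0$.
\end{proof}

\appendix

\section{Formulas for modified Bessel functions}\label{app}

The following standard facts \cite[Sections 10.25--10.30]{nist} are used only in Section \ref{sec4}. They hold for $x>0$ and every $\nu>-\frac12$. The modified Bessel equation is equivalent to
\begin{equation}\label{hom}
L_{2\nu+1}(x^{-\nu}I_\nu)=L_{2\nu+1}(x^{-\nu}K_\nu)=0.
\end{equation}
The derivatives and the Wronskian are given by
\begin{gather}
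(x^{-\nu}I_\nu)'=x^{-\nu}I_{\nu+1},\qquad(x^{-\nu}K_\nu)'=-x^{-\nu}K_{\nu+1},\label{der}\\
I_\nu K_{\nu+1}+I_{\nu+1}K_\nu=1/x.\label{wron}
\end{gather}
As $x\to\infty$,
\begin{equation}\label{inf}
I_\nu(x)=O(x^{-1/2}\e^{x}),\qquad K_\nu(x)=O(x^{-1/2}\e^{-x}).
\end{equation}
As $x\downarrow0$,
\begin{equation}\label{zero}
x^{-\nu}I_\nu(x)\to\frac{1}{2^\nu\Gamma(\nu+1)},\qquad
K_\nu(x)=\begin{cases}O(x^{-|\nu|}),&\nu\neq0,\\ O(|\log x|),&\nu=0.\end{cases}
\end{equation}

\end{document}
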